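\documentclass{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\Alt}[1]{\mathrm{Alt}\left( #1 \right)}
\newcommand{\prof}{\mathrm{prof}}
\newcommand{\Prime}{\textsc{Primes}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\begin{frontmatter}

\title{Optimal exponents for the alternating state complexity of approximate primality and of sets of prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state complexity of an infinite automaton counts the states it can reach within $n$ letters.
For alternating automata recognising the primes in binary, Fijalkow proved a linear lower bound,
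which Schlage-Puchta raised to the order $2^{n/2}(\log n)/n$. Both results concern automata that never err.

We allow errors and determine the optimal exponent.
An automaton making at most $(1-\varepsilon)\pi(x)$ errors below $x$, and so barely better than rejecting every input,
needs $\Omega(2^{n/2}/\sqrt n)$ states.
For every $A$, on the other hand, $O(\sqrt n\,2^{n/2})$ states bring the number of errors down to $O(x/(\log x)^A)$.
We also determine how many primes can be accepted by an automaton accepting only primes:
the answer is $x\exp(-\Theta((\log x)^{1/\ell}))$ with $O(n^\ell)$ states, for $\ell\ge1$,
and $x/(\log x)^{1/\theta-1+o(1)}$ with $2^{(\theta+o(1))n}$ states, for $0<\theta\le 1/2$.
These results are unconditional.
They rest on an inequality of Brun--Titchmarsh type for alternating automata and on a converse to the query table method.
The converse also shows that $O(2^n/n)$ states recognise the primes exactly, which is optimal under a weak form of Dickson's conjecture.
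\end{abstract}

\begin{keyword}
State Complexity \sep Alternating Automata \sep Prime Numbers \sep Sieve Methods
\end{keyword}

\end{frontmatter}

\section{Introduction}

Karp~\cite{Karp67} proposed to measure an infinite automaton by the number $s(n)$ of states that it can reach on inputs of at most $n$ letters.
Fijalkow~\cite{Fijalkow} applied this measure to alternating automata, and proved that the language of primes written in binary
cannot be recognised with $s(n)=o(n)$.
He conjectured that exponentially many states are needed. Schlage-Puchta~\cite{SP} confirmed this with the bound
\[
s(n)=\Omega\left(2^{n/2}\,\frac{\log n}{n}\right).
\]
We ask what becomes of these bounds when the automaton need not recognise the primes exactly.
Some examples will explain the question. As usual, $\pi(x)$ is the number of primes below $x$.

\vskip1em
\textbf{Tests that err.}
The automaton rejecting everything has one state and makes $\pi(x)$ errors below $x$.
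Trial division by a fixed list of primes is also a finite automaton, but it accepts a positive proportion of all integers and makes even more errors.
Fermat's test to base $2$ makes only $o(\pi(x))$ errors~\cite{Erdos56}.
The bounds above say nothing about its state complexity, since a lower bound for exact recognition might be caused by a few rare inputs.
How many states does it take to do better than rejecting everything?

\vskip1em
\textbf{Tests that accept only primes.}
A finite automaton accepting only primes accepts finitely many of them~\cite{HS68,Schutz68}.
With $O(2^n)$ states one can accept them all.
How does the number of accepted primes grow between these two extremes?

\vskip1em
\textbf{Contributions of the paper.}
Section~\ref{sec:defs} fixes notation and Section~\ref{sec:related} reviews earlier work.
We develop a technique for upper bounds in Section~\ref{sec:upper} and one for lower bounds in Section~\ref{sec:lower}.
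They have three applications.
\begin{itemize}
\item \textbf{Approximate primality}: our main result, Theorem~\ref{thm:main} in Section~\ref{sec:approx}, locates a threshold at $2^{n/2}$ states.
Making at most $(1-\varepsilon)\pi(x)$ errors requires $\Omega(2^{n/2}/\sqrt n)$ states,
while $O(\sqrt n\,2^{n/2})$ states suffice to make only $O(x/(\log x)^A)$ errors, for any given $A$ and all on a prescribed side.
The lower bound exceeds that of~\cite{SP} by a factor $\sqrt n/\log n$, under a much weaker assumption on the automaton.
An exponential lower bound persists for tests that accept as many as $x/(\log x)^{\varepsilon}$ integers below $x$.

\item \textbf{Sets of primes}: in Section~\ref{sec:sets} we determine the trade-off between the size of a set of primes and its complexity,
from linear complexity up to $2^{n/2}$.
In particular, for each real $\ell>1$ some set of primes has alternating state complexity of order exactly $n^\ell$.

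\item \textbf{Exact recognition}: in Section~\ref{sec:exact} we recognise the primes with $O(2^n/n)$ states.
We prove that this is optimal only under a weak form of Dickson's conjecture.
We also show that any lower bound beyond $\sqrt n\,2^{n/2}$ would produce unusually dense clusters of primes.
\end{itemize}

\section{Definitions}
\label{sec:defs}

\subsection{State Complexity}

An \emph{alternating automaton}~\cite{CKS81} over a finite alphabet $\Sigma$ has a possibly infinite set $Q$ of states,
an initial state, a set of accepting states,
and for each $q\in Q$ and $a\in\Sigma$ a finite positive boolean formula $\delta(q,a)$ over $Q$.
The empty word is accepted from $q$ if $q$ is accepting.
The word $aw$ is accepted from $q$ if the set of states from which $w$ is accepted satisfies $\delta(q,a)$.
The automaton recognises the set of words accepted from its initial state.

The states occurring in the formulae $\delta(q,a)$ are the successors of $q$.
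The \emph{state complexity} $s(n)$ is the number of states within $n$ successor steps of the initial state.
The class $\Alt{f}$ consists of the languages recognised with $s(n)=O(f(n))$ for $n\ge1$.
If $s(n+1)=s(n)$ for some $n$, then only finitely many states are reachable and the language is regular.
Thus non-regular languages require $s(n)>n$, and the interesting range is $f(n)\ge n$.

We shall describe automata by giving the language of each state.
The next lemma, immediate by induction on the length of words, justifies this.

\begin{lemma}
\label{lem:states}
Let $(X_q)_{q\in Q}$ be languages such that each $\set{w \mid aw\in X_q}$ is a positive boolean combination $\delta(q,a)$ of them.
Declare $q$ accepting if $X_q$ contains the empty word.
Then $X_q$ is the set of words accepted from $q$.
\end{lemma}

\subsection{Query Tables}

Given a language $L$, the \emph{profile} of order $n$ of a word $w$ is
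\[
\prof_n(w)=\set{u\in\Sigma^n \mid uw\in L}.
\]
We write $T_L(n)$ for the number of profiles of order $n$.
This is the size of the query table of~\cite{Fijalkow}, restricted as in~\cite{SP} to prefixes of length exactly $n$.

\begin{lemma}[\cite{Fijalkow}]
\label{lem:query}
If $L$ is recognised with state complexity $s$, then $T_L(n)\le 2^{s(n)}$.
\end{lemma}

Indeed, $\prof_n(w)$ is determined once we know from which of the $s(n)$ states reachable within $n$ steps the word $w$ is accepted.

\subsection{Sets of Integers}

The \emph{value} of a word $w\in\set{0,1}^*$ is $\sum_i w(i)2^i$, so the least significant digit comes first, as in~\cite{Fijalkow,SP}.
We identify $E\subseteq\N$ with the language of words whose value lies in $E$, and write $\Prime$ for the set of primes.
We let $E(x)$ be the number of elements of $E$ below $x$, and $\pi_E(x)$ the number of primes among them.

The \emph{dyadic intervals} of order $n$ are the $I_{n,k}=[2^nk,2^n(k+1))$ for $k\in\N$. Any two dyadic intervals are nested or disjoint.
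The \emph{pattern} of $E$ on $I_{n,k}$ is
\[
\set{a\in[0,2^n) \mid 2^nk+a\in E}.
\]
Patterns correspond to profiles, so $T_E(n)$ is the number of patterns of order $n$.

We write $X\ll Y$ or $Y\gg X$ for $X=O(Y)$, and $X\asymp Y$ if $X\ll Y\ll X$.
Logarithms are natural unless a base is shown. For $x\ge16$ we put
\[
J(x)=\frac{\log x}{\log\log x}.
\]
Besides the estimates of Chebyshev and Mertens, we use two classical sieve bounds; see~\cite[Chapters 2 and 3]{MV}.
\begin{itemize}
\item[(S1)] An interval of length $H\ge2$ contains $O(H/\log H)$ integers having no prime factor up to $H^{1/4}$.
\item[(S2)] For $1\le d\le x$, the number of primes $p<x$ with $p+d$ prime is $O\bigl(\frac{d}{\varphi(d)}\frac{x}{(\log x)^2}\bigr)$.
Moreover $\sum_{d\le h}d/\varphi(d)\ll h$.
\end{itemize}

\section{Related Works}
\label{sec:related}

The exponential lower bound for deterministic automata recognising the primes is due to Hartmanis and Shank~\cite{HS69}.
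For the non-uniform variant of the deterministic problem, called automaticity, Dubbe~\cite{Dubbe} obtained a nearly maximal lower bound.

\vskip1em
The closest work to ours is that of Schlage-Puchta~\cite{SP}.
He observes that many dyadic intervals contain many primes,
and that by a large sieve estimate of Elsholtz~\cite{Elsholtz} no single pattern can account for many of these intervals.
Our lower bound follows this outline.
However, Elsholtz's estimate counts the translates of a set that consist entirely of primes,
whereas the patterns of an erring automaton may consist mostly of composite numbers.
We replace it by a large deviation bound, Lemma~\ref{lem:sieve}.
Its proof uses the Brun--Hooley weights~\cite{Hooley,FH}
and the idea of deriving tail bounds from limited independence, as in~\cite{SSS}.
The use of sieves and moments to show that few intervals are rich in primes goes back at least to Gallagher~\cite{Gallagher}.

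\vskip1em
For finite automata, it is classical that a deterministic automaton with $2^b$ states
yields an alternating automaton with $O(b)$ states for the reversed language~\cite{CKS81,Leiss}.
Fijalkow~\cite{Fijalkow} points out that this statement fails for infinite automata, and asks whether query tables characterise alternating state complexity.
Theorem~\ref{thm:converse} applies the classical encoding separately to each order of the query table.

\vskip1em
The number of patterns of primes has also been studied in symbolic dynamics.
Kasjan, Lema\'nczyk and Zuniga Alterman~\cite{KLZ}, with a proof they attribute to Tao,
give an upper bound, which we use in Section~\ref{sec:exact}, and a lower bound of the same shape under the prime tuples conjecture.

\section{An Upper Bound Technique}
\label{sec:upper}

\subsection{From Query Tables to Automata}

\begin{theorem}
\label{thm:converse}
Every language $L$ is recognised by an alternating automaton with
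\[
s(n)\le 1+2\sum_{m=1}^n\bigl(1+\log_2T_L(m)\bigr).
\]
Consequently, if $f\ge1$ and $\sum_{m=1}^n f(m)\ll f(n)$, then $L\in\Alt{f}$ if and only if $\log T_L(n)\ll f(n)$.
\end{theorem}

The condition on $f$ holds for every function of order $n^a2^{\theta n}$ with $\theta>0$.

\begin{proof}
For each $m\ge1$, encode the profiles of order $m$ injectively by strings of $b_m=1+\lfloor\log_2T_L(m)\rfloor$ bits.
For $1\le i\le b_m$ and $c\in\set{0,1}$, let $X_{m,i,c}$ be the set of words $w$ such that bit $i$ of the code of $\prof_m(w)$ equals $c$.
These languages are the states of level $m$. The only state of level $0$ is $L$, and it is initial.

The words having a given profile of order $m$ form an intersection of states of level $m$, and the empty language is $X_{m,1,0}\cap X_{m,1,1}$.
So any language in which membership depends only on $\prof_m$ is a positive boolean combination of states of level $m$. Now
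\[
\prof_m(aw)=\set{u\in\Sigma^m \mid ua\in\prof_{m+1}(w)}.
\]
Hence, if $X$ is a state of level $m\ge0$, whether $aw\in X$ depends only on $a$ and $\prof_{m+1}(w)$.
Lemma~\ref{lem:states} gives an automaton for $L$ whose transitions lead from each level to the next.
This proves the bound. The last assertion follows from it and Lemma~\ref{lem:query}.
\end{proof}

Query tables therefore determine alternating state complexity up to a factor $O(n)$ in general, and up to a constant factor for the exponential classes.
Some loss is unavoidable in general: the language $\set{a^ib^i \mid i\in\N}$ has $T_L(n)\le n+2$, yet it is not regular and so requires $s(n)>n$.

\subsection{A First Application}

The conclusion of~\cite{Fijalkow} conjectures that a certain probabilistic language, in the sense of Rabin~\cite{Rabin63},
does not have subexponential alternating state complexity. Theorem~\ref{thm:converse} refutes this.

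\begin{corollary}
Every probabilistic language is in $\Alt{n^2}$.
\end{corollary}

\begin{proof}
Let $L$ consist of the words accepted with probability above a fixed threshold by a probabilistic automaton with $d$ states.
Let $v_w\in\mathbb R^d$ list the probabilities of accepting $w$ from each state.
For fixed $u$, the condition $uw\in L$ is a linear inequality in $v_w$.
So $\prof_n(w)$ is determined by the face containing $v_w$ in an arrangement of at most $|\Sigma|^n$ hyperplanes.
There are $O(|\Sigma|^{dn})$ faces, whence $\log T_L(n)\ll n$.
\end{proof}

\section{A Lower Bound Technique}
\label{sec:lower}

The Brun--Titchmarsh inequality limits the number of primes in an arithmetic progression.
The following theorem does the same for a set recognised with few states.

\begin{theorem}
\label{thm:BT}
Let $E\subseteq\N$ be recognised by an alternating automaton of state complexity $s$.
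For all $n\ge1$, $x\ge16$ and $2\le M\le\log x$,
\[
\pi_E(x)\ll\frac{s(n)+n}{\log M}\left(\frac{E(x)}{J(x)}+\frac{Mx}{2^n}\right),
\]
with an absolute implied constant.
\end{theorem}

We prove a sieve estimate in Subsection~\ref{subsec:sieve} and deduce the theorem in Subsection~\ref{subsec:BT}.

\subsection{Translates Containing Many Primes}
\label{subsec:sieve}

\begin{lemma}
\label{lem:sieve}
There is an absolute constant $C_0$ with the following property.
Let $K\ge C_0$, $t\ge1$ and $1\le q\le K^2$ be integers, and let $1\le m\le(\log K)^3$.
Let $R$ be a set of at most $m$ integers in $[0,K^2]$. Put
\[
\sigma=\frac{C_0\,t\,m}{J(K)},
\]
and let $\mu\ge\max(\sigma,C_0t)$.
Then the number of integers $k\in[0,K)$ such that $qk+R$ contains at least $\mu$ primes is at most
\[
K\left(\frac{C_0\,t\,\sigma}{\mu^2}\right)^{t}+2\sqrt K.
\]
\end{lemma}

It is essential that $t$ may be of order $J(K)$.
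To avoid error terms in this range, we add auxiliary randomness that makes the sieve weights at different points exactly $2t$-wise independent.

\begin{proof}
Implied constants in this proof do not depend on $C_0$, which is taken large.
We may assume $\mu\le|R|$. Then $\eta=\sigma/m$ is at most $1$, that is, $t\le J(K)/C_0$. Put
\[
y=(\log K)^8,\qquad z=K^{1/(16t)},
\]
so that $\log z/\log y=J(K)/(128t)>1$.
Note that a positive integer up to $K^3$ has at most $\log K$ prime factors exceeding $y$.

Let $\PP$ be the set of primes in $(y,z]$ dividing neither $q$ nor any difference of two distinct elements of $R$.
At most $m^2\log K$ primes of $(y,z]$ are excluded, and their reciprocals sum to at most $1/\log K$.
By Mertens' theorem,
\begin{equation}
\label{eq:V}
\prod_{p\in\PP}\left(1-\frac1p\right)\ll\frac{\log y}{\log z}\ll\frac{t}{J(K)}.
\end{equation}

\emph{Step 1: a sieve weight.}
For $j\ge1$ let $\PP_j=\PP\cap(z^{2^{-j}},z^{2^{1-j}}]$.
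For $Z\subseteq\PP$ write $\omega_j=|Z\cap\PP_j|$, and define
\[
\nu(Z)=\prod_{j\ge1}\nu_j(Z),\qquad \nu_j(Z)=\sum_{i=0}^{2j}(-1)^i\binom{\omega_j}{i}.
\]
The factor $\nu_j$ equals $1$ if $\omega_j=0$, and $\binom{\omega_j-1}{2j}$ otherwise.
So $\nu$ takes non-negative integer values and $\nu(\emptyset)=1$.
As $\sum_j2j\cdot2^{1-j}=8$, the function $\nu$ is a linear combination of indicators of conditions $D\subseteq Z$ with $\prod_{p\in D}p\le z^8$.

Let $Z$ be the random set containing each $p\in\PP$ independently with probability $1/p$, and let $V_j=\prod_{p\in\PP_j}(1-1/p)$.
Since $\sum_{p\in\PP_j}1/p\ll1$, we have $V_j\gg1$ and $\Ex\,8^{\omega_j}=\prod_{p\in\PP_j}(1+7/p)\ll1$.
The factor $\nu_j$ vanishes for $1\le\omega_j\le2j$, and for $\omega_j>2j$ we have $\nu_j^2\le4^{\omega_j}\le4^{-j}8^{\omega_j}$. Hence
\[
\Ex\,\nu_j(Z)^2\le V_j+4^{-j}\,\Ex\,8^{\omega_j}=V_j\bigl(1+O(4^{-j})\bigr).
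\]
We multiply over $j$ and use~\eqref{eq:V}. As $\eta=C_0t/J(K)$ and $C_0$ is large,
\begin{equation}
\label{eq:moments}
\rho:=\Ex\,\nu(Z)\le\Ex\,\nu(Z)^2\le\eta/2.
\end{equation}

\emph{Step 2: exact limited independence.}
Draw $k\in\Z$ with probability given by the Fej\'er kernel
\[
g(k)=\frac1{2K}\left(\frac{\sin(\pi k/2K)}{\pi k/2K}\right)^2.
\]
Its Fourier transform is $\max(0,1-2K|\xi|)$.
By Poisson summation, $g$ is a probability distribution on $\Z$ that is exactly uniform modulo every $d\le 2K$.
Also $g(k)\ge1/(5K)$ for $0\le k<K$.

Write $R=\set{a_1,\dots,a_r}$. A prime $p\in\PP$ divides at most one of the numbers $qk+a_i$.
Given $k$, we draw sets $Y_p\subseteq R$, independently for $p\in\PP$, as follows.
\begin{itemize}
\item If $p$ divides none of the $qk+a_i$, then $Y_p=\emptyset$.
\item If $p$ divides $qk+a_i$, then $Y_p=\emptyset$ with probability $1-(1-1/p)^{i-1}$.
Otherwise $Y_p$ consists of $a_i$ together with each $a_j$, $j>i$, independently with probability $1/p$.
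\end{itemize}
When $k$ is uniform modulo $p$, a given non-empty set $Y$ with least index $i$ is drawn with probability
\[
\frac1p\Bigl(1-\frac1p\Bigr)^{i-1}\Bigl(\frac1p\Bigr)^{|Y|-1}\Bigl(1-\frac1p\Bigr)^{r-i-|Y|+1}
=\Bigl(\frac1p\Bigr)^{|Y|}\Bigl(1-\frac1p\Bigr)^{r-|Y|}.
\]
So $Y_p$ contains each element of $R$ independently with probability $1/p$.
By the Chinese remainder theorem, the sets $Y_p$ for $p\in D$ are independent whenever $\prod_{p\in D}p\le K$.

Put $Z_a=\set{p\in\PP \mid a\in Y_p}$ for $a\in R$.
Since $(z^8)^{2t}=K$, every polynomial of degree at most $2t$ in the variables $\nu(Z_a)$
has the same expectation as if the $Z_a$ were independent copies of $Z$.

Independently of all this, give each element of $R$ one of $2t$ colours, uniformly and independently.
Let $R_1,\dots,R_{2t}$ be the colour classes, and set
\[
\Phi_i=\sum_{a\in R_i}\bigl(\nu(Z_a)-\rho\bigr),\qquad
\Psi=\sum_{\substack{I\subseteq\set{1,\dots,2t}\\|I|=t}}\ \prod_{i\in I}\Phi_i^2.
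\]
For a fixed colouring, $\Psi$ has degree at most $2t$.
By~\eqref{eq:moments}, the term indexed by $I$ then has expectation at most $(\eta/2)^t\prod_{i\in I}|R_i|$.
Averaging over colourings, $\Ex\prod_{i\in I}|R_i|=r(r-1)\cdots(r-t+1)/(2t)^t$. Therefore
\begin{equation}
\label{eq:Psi}
\Ex\,\Psi\le4^t\Bigl(\frac\eta2\Bigr)^t\Bigl(\frac m{2t}\Bigr)^t=\Bigl(\frac\sigma t\Bigr)^t.
\end{equation}

\emph{Step 3: many primes make $\Psi$ large.}
Fix $k\in[\sqrt K,K)$ such that the set $S$ of those $a\in R$ with $qk+a$ prime has size at least $\mu$, and condition on this $k$.
These primes exceed $z$.
So an element of $S$ can enter $Y_p$ only if $p$ divides some other $qk+a_i$, and then it does so with probability less than $1/y$.
There are at most $m\log K$ such primes $p$.
Thus with probability at least $1-m^2(\log K)/y\ge1/2$, we have $Z_a=\emptyset$ for all $a\in S$. In that case
\[
\Phi_i\ge\Gamma_i:=\sum_{a\in R_i}\bigl(\mathbf 1_S(a)-\rho\bigr)\qquad\text{for all } i.
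\]
The variables $\Gamma_i$ depend only on the colouring.
Since $\rho\le 1/2$ and $\rho|R|\le\sigma/2\le|S|/2$, each has mean at least $|S|/(4t)$ and variance at most $(|S|+\rho^2|R|)/(2t)\le|S|/t$.
By Chebyshev's inequality, $\Gamma_i<|S|/(8t)$ has probability at most $64t/|S|\le1/4$.
By Markov's inequality, with probability at least $1/2$ at least $t$ of the $2t$ colours satisfy $\Gamma_i\ge\mu/(8t)$.
The colouring is independent of the sets $Z_a$, so
\[
\Ex\,[\Psi\mid k]\ge\frac14\Bigl(\frac\mu{8t}\Bigr)^{2t}.
\]
Recall that $\Psi\ge0$ and $g(k)\ge1/(5K)$.
Comparing with~\eqref{eq:Psi}, the number of such $k$ is at most $20K(64t\sigma/\mu^2)^t\le K(C_0t\sigma/\mu^2)^t$.
At most $2\sqrt K$ further integers lie in $[0,\sqrt K)$.
\end{proof}

\subsection{Counting the Accepted Primes}
\label{subsec:BT}

\begin{proof}[Proof of Theorem~\ref{thm:BT}]
Put $H=2^n$ and $h=(s(n)+n)/\log_2M$, so that $M^h=2^{s(n)}H$. We must show
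\[
\pi_E(x)\ll hE(x)/J(x)+hMx/H.
\]
If $H\le M$, then $hM/H\ge(M/\log M)/(H/\log H)\gg1$ and there is nothing to prove. So assume $H>M$, which gives $h>1$.
If $x$ is bounded or $h\ge J(x)/10$, the claim follows from $\pi_E(x)\le E(x)$.
So assume that $x$ is large and $h<J(x)/10$. Then $H\le M^h\le x^{1/10}$.

Let $K=\lfloor x/H\rfloor$. We have $K\ge x^{4/5}$ and $J(K)\asymp J(x)$. We use Lemma~\ref{lem:sieve} with
\[
q=H,\qquad t=\lceil h\rceil,\qquad m=\lceil MJ(K)\rceil,\qquad \mu=\sigma=\frac{C_0tm}{J(K)}.
\]
Its hypotheses hold, and $C_0t\sigma/\mu^2=J(K)/m\le1/M$.

By Lemma~\ref{lem:query}, the set $E$ has at most $2^{s(n)}$ patterns of order $n$.
Split each pattern $B$, once and for all, into $\lceil|B|/m\rceil$ pieces of size at most $m$.
The sizes of all pieces of all patterns add up to at most $2^{s(n)}H=M^h$.
The set $E\cap[0,KH)$ is partitioned into the sets $Hk+R$, where $k<K$ and $R$ is a piece of the pattern on $I_{n,k}$.
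There are at most $E(x)/m+K$ of these sets.

Those containing fewer than $\mu$ primes contain together at most
\[
\mu\left(\frac{E(x)}m+K\right)\ll\frac{hE(x)}{J(x)}+hMK
\]
primes. By Lemma~\ref{lem:sieve}, applied to each piece, the others have total size at most
\[
M^h\bigl(KM^{-t}+2\sqrt K\bigr)\le3K.
\]
Finally, $[KH,x)$ contains at most $H\le K$ integers. As $K\le x/H$, the theorem follows.
\end{proof}

\section{The Alternating State Complexity of Approximate Primality}
\label{sec:approx}

An \emph{error} of an automaton recognising $E\subseteq\N$ is an integer lying in exactly one of $E$ and $\Prime$.

\begin{theorem}
\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\varepsilon>0$. An alternating automaton making at most $(1-\varepsilon)\pi(x)$ errors below $x$, for all large $x$, has
\[
s(n)\gg 2^{n/2}/\sqrt n.
\]
\item For every $A>0$ there are sets $E^-\subseteq\Prime\subseteq E^+$, both in $\Alt{\sqrt n\,2^{n/2}}$, such that
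\[
E^+(x)-E^-(x)\ll x/(\log x)^A.
\]
\end{enumerate}
\end{theorem}

\subsection{The Lower Bound}

The hypothesis of the first item gives $\pi_E(x)\ge\varepsilon\pi(x)$ and $E(x)\le2\pi(x)$.
So that item follows from the case $\alpha=\beta=1$ of the next theorem.

\begin{theorem}
\label{thm:lower}
Let $\alpha\ge1$ and $\beta>\alpha-1$. Suppose that for all large $x$,
\[
\pi_E(x)\gg\frac x{(\log x)^\alpha}\qquad\text{and}\qquad E(x)\ll\frac x{(\log x)^\beta}.
\]
Then every alternating automaton recognising $E$ has
\[
s(n)\gg\frac1n\,(n2^n)^{1-\frac{\alpha}{1+\beta}}.
\]
\end{theorem}

\begin{proof}
For large $n$, define $x$ by $(\log x)^{1+\beta}=n2^n$.
Then $\log\log x\asymp n$, so $E(x)/J(x)\ll x/2^n$.
Theorem~\ref{thm:BT} with $M=2$ gives $x/(\log x)^\alpha\ll(s(n)+n)\,x/2^n$, that is,
\[
s(n)+n\gg\frac{2^n}{(\log x)^\alpha}=\frac1n\,(n2^n)^{1-\frac\alpha{1+\beta}}.
\]
The right-hand side grows exponentially, so the term $n$ can be dropped.
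\end{proof}

Taking $\alpha=1$, we see that even a very weak test needs exponentially many states.
It is enough that it accepts a positive proportion of the primes and $O(x/(\log x)^\beta)$ integers below $x$, for some $\beta>0$.

\subsection{The Upper Bound}
\label{subsec:crowded}

There are few intervals of order $n$ close to the origin, and far from the origin most of them contain few primes.
Both kinds contribute few patterns, and we allow errors on the remaining intervals.
For a parameter $B\ge1$, put
\[
\lambda_n=\sqrt n\,2^{n/2},\qquad \mu_n=B\lambda_n/n=B\sqrt{2^n/n}.
\]
For $n\ge1$, call $I_{n,k}$ \emph{crowded} if $k\ge e^{\lambda_n}$ and $I_{n,k}$ contains at least $\mu_n$ primes.

\begin{proof}[Proof of the second item of Theorem~\ref{thm:main}]
Let $t=\lceil A\rceil+1$; the constant $B$ will be chosen in terms of $t$.
Let $U$ be the set of integers lying in a crowded interval, and put
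\[
E^-=\Prime\setminus U,\qquad E^+=\Prime\cup U.
\]

\emph{The number of states.}
Let $E$ be $E^-$ or $E^+$, and consider $I_{n,k}$ with $k\ge e^{\lambda_n}$.
If it is contained in a crowded interval, the pattern of $E$ on it is empty or full.
Otherwise it contains fewer than $\mu_n$ primes, and $U$ meets it only through its crowded subintervals.
Every dyadic subinterval $I_{n',k'}$ has $k'\ge k\ge e^{\lambda_{n'}}$, so whether it is crowded depends only on the number of primes it contains.
Hence the pattern of $E$ on $I_{n,k}$ is determined by the pattern of $\Prime$ there. Counting also the $k<e^{\lambda_n}$, we get
\begin{equation}
\label{eq:count}
T_E(n)\le e^{\lambda_n}+3+(2^n+1)^{\mu_n}.
\end{equation}
So $\log T_E(n)\ll\lambda_n$, and $E\in\Alt{\lambda_n}$ by Theorem~\ref{thm:converse}.

\emph{The number of errors.}
Let $x$ be a large power of two.
A crowded interval $I_{n,k}$ meeting $[x,2x)$ is contained in it, because $k\ge1$.
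Then $\lambda_n\le\log k\le\log x$, and so $2^n\le(\log x)^2$. This leaves $O(\log\log x)$ values of $n$; fix one.
Since $\log\lambda_n\le n$, and $u/\log u$ is increasing and at least $e$ for $u\ge e$, we have
\begin{equation}
\label{eq:J}
J(x)\ge\lambda_n/n=\sqrt{2^n/n}.
\end{equation}

Let $W$ be the product of the primes up to $2^{n/4}$, and put $q=2^nW$ and $K=\lceil2x/q\rceil$.
Since $2^{n/4}\le\sqrt{\log x}$, we have $q=x^{o(1)}$ and $K=x^{1-o(1)}$, uniformly in $n$.
Write $k=Wk'+b$ with $0\le b<W$ and $0\le k'<K$.
The primes of $I_{n,k}$ lie in $qk'+R_b$, where $R_b$ is the set of integers of $I_{n,b}$ coprime to $W$.
By (S1), $|R_b|\le m:=C_12^n/n$ for an absolute constant $C_1\ge1$. Note that $m\le(\log K)^3$.

With this $m$, the quantity $\sigma$ of Lemma~\ref{lem:sieve} satisfies $\sigma\le C_2t\,2^n/(nJ(x))$ for an absolute constant $C_2$.
Choose $B=(C_0+C_2)t$. Then $\mu_n\ge C_0t$, and $\mu_n\ge\sigma$ by~\eqref{eq:J}. Moreover
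\[
\frac{C_0t\sigma}{\mu_n^2}\le\frac{C_0C_2t^2}{B^2J(x)}\le\frac1{J(x)}.
\]
Apply Lemma~\ref{lem:sieve} to each $R_b$. The crowded intervals of order $n$ inside $[x,2x)$ have total length at most
\[
2^nW\bigl(KJ(x)^{-t}+2\sqrt K\bigr)\ll xJ(x)^{-t}.
\]
Summing over $n$ gives $|U\cap[x,2x)|\ll xJ(x)^{-t}\log\log x\ll x/(\log x)^A$.
As $E^+\setminus E^-=U$, summing over powers of two completes the proof.
\end{proof}

\section{A Hierarchy Theorem for Sets of Prime Numbers}
\label{sec:sets}

We now consider automata that accept only primes.

\subsection{Exponential Complexity}

\begin{theorem}
\label{thm:alpha}
Let $\alpha\ge1$ and $\kappa_n=(n2^n)^{1/(1+\alpha)}$.
\begin{enumerate}
\item If $E\subseteq\Prime$ and $E(x)\gg x/(\log x)^\alpha$ for large $x$, then every alternating automaton recognising $E$ has $s(n)\gg\kappa_n/n$.
\item Some such set $E$ belongs to $\Alt{\kappa_n}$.
\end{enumerate}
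\end{theorem}

\begin{proof}
For the first item, take $n$ large and $\log x=\kappa_n$.
Then $x/2^n=xn/(\log x)^{1+\alpha}\ll E(x)/J(x)$.
As $\pi_E(x)=E(x)$, Theorem~\ref{thm:BT} with $M=2$ gives $s(n)+n\gg J(x)\gg\kappa_n/n$, which suffices.

For the second item, let $h_j$ be the least power of two that is at least $j^\alpha$.
For each large $j$, cut $[2^j,2^{j+1})$ into dyadic intervals of length $h_j$, and put into $E$ the least prime of each interval that contains one.
If $N_I$ is the number of primes in the interval $I$, then Chebyshev's estimates and (S2) give, for fixed $j$,
\[
\sum_IN_I\gg\frac{2^j}j,\qquad
\sum_IN_I^2\ll\frac{2^j}j+\frac{h_j2^j}{j^2}\ll\frac{h_j2^j}{j^2}.
\]
By the Cauchy--Schwarz inequality, $\Omega(2^j/h_j)$ intervals contain a prime. Hence $E(x)\gg x/(\log x)^\alpha$.

If $n\ge1$ and $k\ge2^{\kappa_n}$, then $I_{n,k}$ lies in some $[2^j,2^{j+1})$ with $j\ge\kappa_n$.
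It therefore contains at most $1+2^n/\kappa_n^\alpha=1+\kappa_n/n$ elements of $E$. Thus
\[
T_E(n)\le2^{\kappa_n}+1+(2^n+1)^{1+\kappa_n/n},
\]
and Theorem~\ref{thm:converse} gives $E\in\Alt{\kappa_n}$.
\end{proof}

\subsection{Lower Complexities}

For a non-decreasing unbounded function $f$, let $f^{-1}(y)$ be the least integer $n\ge1$ with $f(n)\ge y$.

\begin{theorem}
\label{thm:tradeoff}
Let $f$ be non-decreasing, with $f(n)\ge n$.
\begin{enumerate}
\item For every $E\subseteq\Prime$ in $\Alt f$ there is $c>0$ such that, for large $x$,
\[
E(x)\ll x\,(\log x)^{2}\,2^{-f^{-1}(c\log x)}.
\]
\item Suppose that $f(n)\ge n^2$ for all $n$, or that $f(n)=n^\ell$ for a real $\ell\ge1$.
For every $c>0$ there is $E\subseteq\Prime$ in $\Alt f$ such that, for large $x$,
\[
E(x)\gg x\,(\log x)^{-2}\,2^{-f^{-1}(c\log x)}.
\]
\end{enumerate}
\end{theorem}

For example, a set of primes in $\Alt{n^\ell}$ has $O(x\exp(-c(\log x)^{1/\ell}))$ elements below $x$ for some $c>0$, and no single $c$ works for all such sets.
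In particular, linear complexity allows $x^{1-\varepsilon}$ primes for every $\varepsilon>0$, but not $x^{1-o(1)}$.

Theorem~\ref{thm:converse} would lose a factor $n$ here, so we construct the automata directly.
For $v\in\N$ write $v^{[i]}=\lfloor v/2^i\rfloor$. On an input of value $v$, this is the value of what remains after $i$ letters.

\begin{lemma}
\label{lem:sparse}
Let $F:\N\to\N$ be non-decreasing with $F(n)\ge n$, and let $\tau(v)$ be the least $t\ge1$ with $v^{[t]}<2^{F(t)}$. Let $E\subseteq\N$.
\begin{enumerate}
\item[(a)] If $e\mapsto(\tau(e),e^{[\tau(e)]})$ is injective on $E$, then $E\in\Alt{F(n)+n^2}$.
\item[(b)] If $(e,i)\mapsto e^{[i]}$ is injective on the pairs with $e\in E$ and $0\le i<2\tau(e)$, then $E\in\Alt{F}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each state stands for a condition on the value $k$ of the remaining input.
As in Lemma~\ref{lem:states}, it is accepting if $k=0$ satisfies the condition.

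The \emph{tests} of index $j$ are the conditions ``digit $j$ of $k$ is $1$'' and ``$k<2^j$'', and their negations.
Reading a letter turns a test into a test of no larger index, or into one of the two constant conditions.
Using tests of index at most $F(t)$, a transition can branch on whether $k<2^{F(t)}$, and in that case impose an arbitrary condition on $k$.

Let $v$ be the value of the input.
The main copy of the automaton counts the number $t$ of letters read, and stops at the first $t\ge1$ for which $k=v^{[t]}$ is below $2^{F(t)}$.
So it stops at $t=\tau(v)$.
It then requires that some $e\in E$ has $\tau(e)=t$ and $e^{[t]}=k$.
On reading the digit $b$ at a position $i<\tau(v)$, it also launches a \emph{verifier}, by a conjunction.

In case (a), the verifier stores $i$, $b$ and the counter $t$, and stops by the same rule as the main copy.
It requires that some $e\in E$ with $\tau(e)=t$ and $e^{[t]}=k$ has digit $b$ at position $i$.
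There is at most one such $e$, so all copies accept exactly when $v\in E$.
Within $n$ letters we reach $O(n^2)$ main and verifier states and $O(F(n))$ tests.

In case (b), the verifier stores only $b$ and the number $d\ge1$ of letters it has read, including the one at position $i$.
It stops at the first $d$ for which $k=v^{[i+d]}$ is below $2^{F(d)}$.
It then requires that there are $e'\in E$ and $i'\ge0$ such that
\[
i'+d<2\tau(e'),\qquad (e')^{[i'+d]}=k,\qquad\text{digit $i'$ of $e'$ is $b$}.
\]
Let $t=\tau(v)$. We have $d\le t$ because $v^{[i+t]}\le v^{[t]}<2^{F(t)}$,
and $i+d\ge t$ because $v^{[i+d]}<2^{F(d)}\le2^{F(i+d)}$. Hence
\[
t\le i+d<2t.
\]
If $v\in E$, all copies accept, with $e=e'=v$ and $i'=i$.
Conversely, suppose all copies accept, and let $e$ be the witness of the main copy.
For each $i<t$ we have $e^{[i+d]}=v^{[i+d]}=(e')^{[i'+d]}$, so injectivity forces $e'=e$ and $i'=i$.
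Thus $v$ and $e$ agree at all positions below $t$. As $v^{[t]}=e^{[t]}$, we get $v=e$.
Within $n$ letters we reach $O(n)$ main and verifier states and $O(F(n))$ tests.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
For $E\subseteq\Prime$, Theorem~\ref{thm:BT} with $M=\log x$ gives
\begin{equation}
\label{eq:subset}
E(x)\ll(s(n)+n)\left(\frac{E(x)}{\log x}+\frac{x\log x}{2^n}\right).
\end{equation}
For the first item take $n=f^{-1}(c\log x)-1$, so that $s(n)+n\ll f(n)<c\log x$.
If $c$ is small enough, the first term on the right of~\eqref{eq:subset} contributes at most $E(x)/2$, and the bound follows.

For the second item, suppose first that $f(n)\ge n^2$, and take $F(n)=n+\lceil2f(n)/c\rceil$.
Every $v<x$ has $\tau(v)\le t:=f^{-1}(c\log x)$.
Let $E$ consist of the least prime in each fibre of $v\mapsto(\tau(v),v^{[\tau(v)]})$ that contains a prime.
By Lemma~\ref{lem:sparse}(a), $E\in\Alt f$.
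The fibre of any $v<x$ has at most $2^t$ elements, so $E(x)\ge\pi(x)2^{-t}$.

Suppose now that $f(n)=n^\ell$, and take $F(n)=\lceil Bn^\ell\rceil$.
Every $v<x$ has $\tau(v)\le t:=\lceil(B^{-1}\log_2x)^{1/\ell}\rceil$.
Choose the constant $B\ge 1$ so large that, for large $x$,
\[
2t\le\min\bigl(f^{-1}(c\log x),\log x\bigr).
\]
Then for every prime $p$ beyond some $p_0$, the numbers $p^{[i]}$ with $i<2\tau(p)$ are positive, hence distinct.
Call their set the \emph{trail} of $p$.
Go through the primes beyond $p_0$ in increasing order, and put a prime into $E$ if its trail is disjoint from the trails of those already chosen.
By Lemma~\ref{lem:sparse}(b), $E\in\Alt f$.

Every prime $p\in(p_0,x)$ satisfies $p^{[j]}=e^{[i]}$ for some $e\in E$ with $e\le p$ and some $i,j<2t$.
For a given $e$, at most $2t\cdot2^{2t}$ integers $p$ do so.
Hence $E(x)\gg\pi(x)/(t\,2^{2t})$, which gives the claim.
\end{proof}

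The hierarchy theorem of~\cite{Fijalkow} separates $\Alt{n^\ell}$ from $\Alt{n^{\ell-\varepsilon}}$ for integers $\ell\ge2$.
Sets of primes give a tight separation, at every real exponent above $1$.

\begin{corollary}
For every real $\ell>1$ there is a set of primes in $\Alt{n^\ell}$ such that every alternating automaton recognising it has $s(n)\gg n^\ell$.
\end{corollary}

\begin{proof}
Take $E$ from the second item of Theorem~\ref{thm:tradeoff}, with $c=1$, and let $\log x=(n/2)^\ell$.
Then $E(x)\gg x(\log x)^{-2}2^{-n/2}$, so $E(x)\ge x(\log x)^22^{-n}$ for large $n$.
Now~\eqref{eq:subset} gives $s(n)+n\gg\log x\gg n^\ell$.
\end{proof}

\section{Recognising the Prime Numbers Exactly}
\label{sec:exact}

No upper bound better than the trivial $O(2^n)$ is given in~\cite{Fijalkow} or~\cite{SP}.
We obtain one from the following result.

\begin{theorem}[{\cite[Theorem 1.1]{KLZ}}]
\label{thm:KLZ}
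The indicator sequence of the primes has at most $(4+o(1))^{H/\log H}$ distinct blocks of length $H$.
\end{theorem}

\begin{corollary}
The language $\Prime$ is in $\Alt{2^n/n}$, and every alternating automaton recognising it has $s(n)\gg2^{n/2}/\sqrt n$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:KLZ} gives $\log T_{\Prime}(n)\ll2^n/n$, so Theorem~\ref{thm:converse} applies.
The lower bound is a case of Theorem~\ref{thm:main}.
\end{proof}

By the second item of Theorem~\ref{thm:main}, an argument that tolerates $O(x/(\log x)^A)$ errors cannot raise the exponent $1/2$.
We can say what a better bound would have to detect.

\begin{corollary}
\label{cor:clusters}
Suppose that $\Prime\notin\Alt{\sqrt n\,2^{n/2}}$.
Then for every $B\ge1$ there are intervals $[x,x+H)$, with $H$ arbitrarily large and $H\le(\log x)^2$, containing at least
\[
B\cdot\max\left(\sqrt{\frac H{\log_2H}},\ \frac H{\log x}\right)
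\]
primes.
\end{corollary}

\begin{proof}
Consider the crowded intervals of Subsection~\ref{subsec:crowded} with parameter $B$.
If they occur for only finitely many orders, then~\eqref{eq:count} holds for $E=\Prime$ and all large $n$, and Theorem~\ref{thm:converse} contradicts the assumption.
A crowded interval $[x,x+H)$ of order $n$ has $\log x\ge\lambda_n\ge\sqrt H$,
and contains at least $\mu_n=B\sqrt{H/\log_2H}=BH/\lambda_n$ primes.
\end{proof}

For comparison, Maier's theorem~\cite{Maier} exceeds the average $H/\log x$ by a bounded factor,
and Maynard's theorem~\cite{Maynard} provides clusters of $\Omega(\log H)$ primes.
Neither reaches the conclusion of Corollary~\ref{cor:clusters}.

\vskip1em
It is known that Dickson's conjecture makes the query tables of $\Prime$ large~\cite{Fijalkow,KLZ}.
A weaker statement suffices to match our upper bound.
A finite family of distinct forms $qk+b_i$, with $q\ge1$, is \emph{admissible} if no prime divides their product for every $k$.

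\begin{conjecture}[Weak form of Dickson's conjecture]
\label{conj}
There is $\gamma>0$ such that, for every admissible family of $r$ forms $qk+b_i$, infinitely many $k\in\N$ make at least $\gamma r$ of them prime.
\end{conjecture}

Dickson's conjecture gives $\gamma=1$.

\begin{theorem}
Under Conjecture~\ref{conj}, every alternating automaton recognising $\Prime$ has $s(n)\gg2^n/n$.
\end{theorem}

\begin{proof}
Let $H=2^n\ge4$, let $S$ be the set of $a\in[0,H)$ with $H+a$ prime, and let $N=|S|\gg2^n/n$.
Consider $R\subseteq S$ with $|R|\ge N/2$.
Choose distinct primes $p_a>H$ for the integers $a\in[0,H)\setminus R$, let $D$ be their product,
and choose $b\in\N$ such that each $p_a$ divides $Hb+a$.

The forms $H(Dk+b)+a$ with $a\in R$ are admissible.
Indeed, they are odd, and modulo $p_{a'}$ they equal $a-a'\not\equiv0$.
Modulo an odd prime $p\le H$, none vanishes when $Dk+b\equiv1$.
Any other prime exceeds $|R|$, and each form has a single root modulo it.

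For large $k$, the numbers $H(Dk+b)+a$ with $a\in[0,H)\setminus R$ are composite.
So the conjecture yields a pattern of $\Prime$ that is contained in $R$ and has size at least $\gamma N/2$.
There are at least $2^{N-1}$ sets $R$, and one such pattern lies in at most $2^{N-\gamma N/2}$ of them.
Hence $T_{\Prime}(n)\ge2^{\gamma N/2-1}$, and Lemma~\ref{lem:query} concludes.
\end{proof}

\section*{Conclusion}

Approximate primality has alternating state complexity $2^{n/2}$, up to a factor $\sqrt n$ in either direction.
This holds for every error bound from $(1-\varepsilon)\pi(x)$ down to $x/(\log x)^A$.
For automata accepting only primes, we found the optimal exponent at each density $(\log x)^{-\alpha}$, and the optimal order of growth in the polynomial range.
We have not determined unconditionally the complexity of recognising the primes exactly:
it lies between $2^{n/2}/\sqrt n$ and $2^n/n$, and the upper bound is correct under Conjecture~\ref{conj}.

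\vskip1em
Three problems remain.
\begin{itemize}
\item Can one prove the lower bound $\Omega(2^n/n)$ for exact recognition?
By Corollary~\ref{cor:clusters}, this includes a problem on dense clusters of primes.

\item Can the factor $n$ between the two items of Theorem~\ref{thm:main} be removed? We expect the upper bound to be the right order.

\item For tests that accept a positive proportion of the primes and $O(x/(\log x)^\beta)$ integers, with $0<\beta<1$,
our results place the optimal exponent between $\beta/(1+\beta)$ and $1/2$. What is its value?
\end{itemize}

\end{document}
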